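\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\def\bC{\mathbb{C}}\def\bR{\mathbb{R}}\def\bT{\mathbb{T}}
\def\cA{\mathcal{A}}\def\cK{\mathcal{K}}\def\cR{\mathcal{R}}\def\cI{\mathcal{I}}
\def\eps{\varepsilon}\def\ffi{\varphi}\def\<{\langle}\def\>{\rangle}
\def\brho{\boldsymbol{\rho}}\def\Sym{\mathrm{Sym}}\def\Re{\mathrm{Re}\,}

\begin{document}

\centerline{\LARGE Maximal divergences in von Neumann algebras.}
\medskip
\centerline{\LARGE Convex functions of several functionals}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Hiai's reverse test theorem evaluates, for operator convex $f$, the least classical $f$-divergence from which two normal functionals can be prepared. We treat arbitrary convex functions and any finite number of functionals. We prove existence of an optimal reverse test, a dual expression, weak lower semicontinuity and martingale convergence. For every convex or concave power function we then evaluate the regularized optimum by a single-copy formula in terms of analytic discs. This determines the regularized maximal multivariate R\'enyi divergences of comparable functionals on every von Neumann algebra. General functionals are covered by a limit, and an example shows that this limit cannot be omitted.
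\end{abstract}

\section{Introduction}

A reverse test prepares two normal positive functionals $\rho,\sigma$ on a von Neumann algebra $M$ from two classical densities $p,q$ by a single channel. Extending Matsumoto's theorem for matrices \cite{Ma}, Hiai \cite[Theorem 6.3]{Hi} proved that
\begin{equation}\label{hiai}
\min S_f(p\|q)=\mathrm{tr}\,h_\sigma f(h_\sigma^{-1/2}h_\rho h_\sigma^{-1/2})
\end{equation}
for every operator convex $f$, where $h_\rho,h_\sigma$ are the densities in Haagerup's $L^1(M)$. The right-hand side is first defined when each functional is dominated by a multiple of the other. In general one adds $\eps(\rho+\sigma)$ to both and lets $\eps\searrow0$. Monotonicity, norm lower semicontinuity and martingale convergence are also established in \cite{Hi}. We are concerned with the two restrictions of this theory: $f$ is operator convex, and there are only two functionals.

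For two matrices, Matsumoto gave a dual expression of the minimum for general convex $f$, and Rubboli \cite{Ru} recently evaluated its regularization over tensor powers for $f(t)=t^\alpha$, $\alpha>2$. In von Neumann algebras, the minimum is known to be attained for $f(t)=(t-s)_+$ \cite{HMT}. For operator convex $f$, weak lower semicontinuity follows from a variational expression in \cite{HUW}; see \cite{Ok}. For $k$ states the central examples are the powers $t^w=t_1^{w_1}\cdots t_k^{w_k}$, whose classical divergences govern large-sample conversion \cite{FFHT}. Quantum extensions of these are constructed in \cite{FLO,MBV}. Closest to our method is \cite{Ch}, where monotone divergences of matrices, also with several reference states, are built from norms on the circle and associated matrix means.

In Section 2 we extend the basic theory to all convex functions of $k$ functionals (Theorem \ref{T-dual}). We then state the main result, Theorem \ref{T-main}: for every $M$ and every convex or concave power $t^w$, the regularized optimum $Q_w^\infty$ over reverse tests satisfies
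\begin{equation}\label{intro}
Q_w^\infty(\rho_1,\dots,\rho_k)=\Lambda_w(\rho_1,\dots,\rho_k),
\end{equation}
with the same $\eps$-convention as in \eqref{hiai}. Here $\Lambda_w$ is an extremal value for analytic discs in $M$ and involves no tensor powers. No injectivity or approximation property of $M$ is assumed.

Section 3 contains two lemmas on discs. Section 4 treats positive exponents and shows that the $\eps$-convention is necessary for $k=3$. The remaining exponents are treated for finite von Neumann algebras in Section 5, where $\Lambda_w$ becomes a supremum of traces, and in general in Section 6.

The norms on discs are those of complex interpolation for families \cite{CC}, and the operator means come from prediction theory \cite{WM}. The passage from discs to polynomials rests on Poletsky's theorem \cite{Po}. The positivity argument of Section 5 was suggested by the two-point condition of Catlin and D'Angelo \cite{CD}, and Example \ref{E} by the pathologies of interpolation for triples \cite{CJ}.

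\section{Definitions and basic properties}

Let $k\ge2$, $\brho=(\rho_1,\dots,\rho_k)\in(M_*^+)^k$ and $\eta=\sum_i\rho_i\ne0$. Operations such as $\brho^{\otimes n}$ and $\brho+\eps\eta$ are performed in each entry. We call $\brho$ \emph{comparable} if $\rho_i\le\lambda\rho_j$ for some $\lambda$ and all $i,j$.

\begin{definition}
A \emph{reverse test} for $\brho$ consists of a unital positive normal map $\Psi:M\to L^\infty(\mu)$, with $\mu$ $\sigma$-finite, and $p_i\in L^1(\mu)_+$ such that $\rho_i(a)=\int p_i\Psi(a)\,d\mu$. Let $F:[0,\infty)^k\to(-\infty,+\infty]$ be convex, positively homogeneous and lower semicontinuous, with $F(0)=0$. We write $\widehat S_F(\brho)$ for the infimum of $\int F(p_1,\dots,p_k)\,d\mu$ over all reverse tests.
\end{definition}

Any convex $f$ on $(0,\infty)$ gives such an $F$, the closure of $t_2f(t_1/t_2)$. For operator convex $f$, \eqref{hiai} identifies $\widehat S_F$ with the maximal $f$-divergence of \cite{Hi}.

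\begin{thm}\label{T-dual}
The infimum defining $\widehat S_F(\brho)$ is attained, and
\begin{equation}\label{dual}
\widehat S_F(\brho)=\sup\Bigl\{\sum_i\rho_i(a_i):a_i=a_i^*\in M,\ \sum_it_ia_i\le F(t)1\text{ for all }t\in[0,\infty)^k\Bigr\}.
\end{equation}
The function $\widehat S_F$ is jointly convex, jointly $\sigma(M_*,M)$-lower semicontinuous, and does not increase under unital positive normal maps. If $M_\lambda$ is an increasing net of unital von Neumann subalgebras generating $M$, then $\widehat S_F(\brho|_{M_\lambda})\nearrow\widehat S_F(\brho)$.
\end{thm}

\begin{proof}
Let $V$ be the supremum. Given a reverse test, apply $\Psi$ to the constraints for a countable dense subset of the epigraph of $F$. This gives $\sum_ip_i\Psi(a_i)\le F(p)$ a.e., so $V\le\widehat S_F(\brho)$.

Let $\Delta$ be the probability simplex, with coordinates $t_i$. Call a bilinear form $\omega$ on $C(\Delta)\times M$ a \emph{plan} if it is positive on pairs of positive elements and $\omega(t_i,\cdot)=\rho_i$. A plan gives a measure $\nu=\omega(\cdot,1)$ and a unital positive map $\Psi(a)=d\omega(\cdot,a)/d\nu$. This map is normal because $\int\Psi(a)\,d\nu=\eta(a)$. With $p_i=t_i$ it is a reverse test of cost $\int F\,d\nu$.

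The functional $\sum t_ia_i\mapsto\sum\rho_i(a_i)$ is positive on the affine self-adjoint elements of $C(\Delta,M)$, which include the unit. If $g\le F$ is continuous, the M.~Riesz extension theorem gives a positive extension whose value at $g1$ is at most $V$. Plans form a compact set under pointwise convergence, and $F|_\Delta$ is an increasing limit of continuous functions. Hence some plan has $\int F\,d\nu\le V$. This proves attainment and \eqref{dual}, hence convexity and semicontinuity. Monotonicity follows by composing reverse tests.

Finally, take optimal plans for the $M_\lambda$ and a cluster point $\omega$ on $C(\Delta)\times\bigcup M_\lambda$. Its cost is at most $\sup_\lambda\widehat S_F(\brho|_{M_\lambda})$. For $0\le g\le1$ we have $0\le\omega(g,\cdot)\le\eta$, so $\omega(g,\cdot)$ has a unique normal extension to $M$, which is positive. The extensions form a plan of the same cost.
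\end{proof}

Let $\sum w_i=1$. After omitting zero entries and relabelling, a nonlinear power $t^w$ is concave or convex precisely in the respective cases
\[
\text{(P)}\quad w_i>0\ \text{for all }i;\qquad\qquad
\text{(N)}\quad w_1=\alpha>1,\quad w_i=-\beta_i<0\ \ (i\ge2).
\]
In case (N) we put $t^w=0$ if $t_1=0$, and $t^w=+\infty$ if $t_1>0$ and some $t_i=0$. Define
\begin{align*}
\text{(P)}\qquad Q_w&=-\widehat S_{-t^w},&Q_w^\infty(\brho)&=\sup_nQ_w(\brho^{\otimes n})^{1/n},\\
\text{(N)}\qquad Q_w&=\widehat S_{t^w},&Q_w^\infty(\brho)&=\inf_nQ_w(\brho^{\otimes n})^{1/n}.
\end{align*}
Reverse tests can be tensored, so for comparable $\brho$ these are limits by Fekete's lemma. Up to normalization, $\log Q_w^\infty$ is the regularized maximal multivariate R\'enyi divergence.

Integrals over the circle $\bT$ refer to normalized Lebesgue measure. For a finite measurable partition $\Gamma=(\Gamma_i)$ of $\bT$, let $|\Gamma|=(|\Gamma_i|)_i$ be the vector of measures. Given seminorms $\|\cdot\|_i$ on a vector space and a function $f$ on $\bT$ with values in it, put
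\[
\|f\|_\Gamma=\exp\sum_i\int_{\Gamma_i}\log\|f\|_i.
\]
A \emph{disc} in $M$ is a polynomial in $\zeta\in\bC$ whose coefficients are finite rows of elements of $M$. For such rows we use
\[
\|a\|_0=\|aa^*\|^{1/2},\qquad\|a\|_i=\rho_i(aa^*)^{1/2}\quad(1\le i\le k).
\]

\begin{definition}
In case (P), $\Lambda_w(\brho)$ is the infimum of $\|f\|_\Gamma^2$ over $M$-valued polynomials with $f(0)=1$ and partitions $\Gamma=(\Gamma_1,\dots,\Gamma_k)$ with $|\Gamma|=w$.

In case (N), a number $z>0$ and partitions $\Gamma,\Gamma'$ indexed by $\{0,\dots,k\}$ are \emph{admissible} if
\[
|\Gamma_0|+|\Gamma_0'|=1/z,\qquad|\Gamma_i|+|\Gamma_i'|=\beta_i/z\quad(i\ge2).
\]
This forces $z\ge\alpha/2$. Then $\Lambda_w(\brho)$ is the least $\Lambda\ge0$ such that
\begin{equation}\label{two}
|\rho_1(f(0)g(0)^*)|\le\Lambda^{1/2z}\|f\|_\Gamma\|g\|_{\Gamma'}
\end{equation}
for all admissible $(z,\Gamma,\Gamma')$ and all discs $f,g$ with rows of equal length. It is $+\infty$ if there is no such $\Lambda$.
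\end{definition}

\begin{thm}\label{T-main}
Let $M$ be any von Neumann algebra and let $w$ be of type {\rm(P)} or {\rm(N)}. If $\brho$ is comparable, then $Q_w^\infty(\brho)=\Lambda_w(\brho)$. For every $\brho$,
\[
\lim_{\eps\searrow0}Q_w^\infty(\brho+\eps\eta)=\Lambda_w(\brho).
\]
\end{thm}

The next lemma gives one inequality and reduces the second assertion to the first.

\begin{lemma}\label{L-conv}
{\rm(1)} $Q_w^\infty\le\Lambda_w$ in case {\rm(P)}, and $\Lambda_w\le Q_w^\infty$ in case {\rm(N)}.

{\rm(2)} $\Lambda_w(\brho+\eps\eta)\to\Lambda_w(\brho)$ as $\eps\searrow0$.

{\rm(3)} In case {\rm(N)}, $\Lambda_w(\brho\circ\Phi)\le\Lambda_w(\brho)$ for unital completely positive normal $\Phi$.
\end{lemma}

\begin{proof}
(1) Take a reverse test. The map $\Psi$ is completely positive, so for the coefficients $a_l$ of the discs the matrix $[\Psi(a_la_m^*)]$ is a.e.\ a Gram matrix. Thus $\log\Psi(ff^*)$ is a.e.\ a subharmonic function of $\zeta$. In case (P) this gives
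\[
p^w\le\exp\sum_i\int_{\Gamma_i}\log\bigl(p_i\Psi(ff^*)\bigr).
\]
Integrate over $\mu$ and use H\"older's inequality in the form $\int\exp(\int\log H)\,d\mu\le\exp\int\log(\int H\,d\mu)$. We obtain $\int p^w\,d\mu\le\|f\|_\Gamma^2$.

In case (N) put $p_0=p^w$ and assume $\Lambda=\int p_0\,d\mu<\infty$. Then $p_1=\prod_{i=0}^kp_i^{(|\Gamma_i|+|\Gamma_i'|)/2}$ a.e.\ on $\{p_1>0\}$. By the Schwarz inequality and subharmonicity,
\[
p_1|\Psi(f(0)g(0)^*)|\le\exp\frac12\sum_i\Bigl(\int_{\Gamma_i}\log p_i\Psi(ff^*)+\int_{\Gamma_i'}\log p_i\Psi(gg^*)\Bigr).
\]
Since $\int p_0\Psi(aa^*)\,d\mu\le\Lambda\|a\|_0^2$, H\"older's inequality gives \eqref{two}. In both cases apply the result to $\brho^{\otimes n}$ and the tensor powers of the discs.

(2) Case (P) follows from monotone convergence. In case (N), monotone convergence in \eqref{two} gives $\Lambda_w(\brho)\le\liminf\Lambda_w(\brho+\eps\eta)$. H\"older's inequality shows that $\Lambda_w$ is subadditive, and $\Lambda_w(\eta,\dots,\eta)\le\eta(1)$ by (1). Hence $\Lambda_w(\brho+\eps\eta)\le\Lambda_w(\brho)+\eps\eta(1)$.

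(3) Write $[\Phi(a_la_m^*)]=[b_lb_m^*]$ with rows $b_l$ over $M$, and replace each coefficient $a_l$ by $b_l$. This preserves the pairing and the seminorms with $i\ge1$, and does not increase $\|\cdot\|_0$.
\end{proof}

To prove the other inequality for comparable $\brho$ we may cut $M$ down by the common support $e$. Indeed, $Q_w^\infty$ is unchanged, and discs in $eMe$ give discs in $M$ (add $1-e$ in case (P)). By \cite[Lemma 2.1]{Hi} we then have
\[
h_{\rho_i}=h^{1/2}K_ih^{1/2},\qquad h=h_{\rho_1},\quad K_1=1,
\]
with $K_i\in M$ positive and invertible.

Reverse tests will be built from finitely many $\sigma_x\in M_*^+$ and $r_{ix}>0$ satisfying
\begin{equation}\label{sub}
\sum_xr_{ix}\sigma_x\le\rho_i\qquad(1\le i\le k).
\end{equation}
The outcome $x$ has weights $p_i(x)=r_{ix}\sigma_x(1)$ and prepares $\sigma_x/\sigma_x(1)$. Each nonzero remainder in \eqref{sub} is prepared by one further outcome, at which only the corresponding $p_i$ is nonzero. These further outcomes contribute nothing to $\int p^w\,d\mu$, provided in case (N) that there is no remainder for $i=1$.

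\section{Analytic discs and tensor powers}

For a finite-dimensional space $W$, we identify its symmetric algebra with the polynomials on $W^*$, and write $\ffi(p)$ for the value of $p$ at $\ffi\in W^*$. A norm $\|\cdot\|_i$ on $W$ induces the projective norm $\pi_i$ on $\Sym^nW$, whose unit ball is the convex hull of products of $n$ elements of the unit ball.

\begin{lemma}\label{L-pol}
Let $\|\cdot\|_i$ $(i\in I)$ be finitely many norms on $W$, $S\subset\bR^I$ a subspace, $0\ne\ffi\in W^*$, and $0<U'<U$. Assume that for every partition with $|\Gamma|\perp S$ there is a $W$-valued $Y\in H^2$ with
\[
\ffi(Y(0))\ne0,\qquad|\ffi(Y(0))|\ge U\|Y\|_\Gamma.
\]
Then there are $n\ge1$, $s\in S$ and $p\in\Sym^nW$ with $|\ffi(p)|>U'^{\,n}$ and $\pi_i(p)\le e^{ns_i}$ for all $i$.
\end{lemma}

\begin{proof}
Give $W^*$ the dual norms. For a probability vector $v$, let $d(v)$ be the infimum of $\log\|f\|_\Gamma$ over $W^*$-valued polynomials with $f(0)=\ffi$ and partitions with $|\Gamma|=v$. Taking Fej\'er means, we may also allow bounded holomorphic $f$. Pairing $f$ with $Y$ and using subharmonicity gives $d(v)\ge\log U$ for $v\perp S$. As the norms are equivalent, $d$ is finite and Lipschitz.

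We claim that $d$ is convex. Take two competitors $(f,\Gamma)$ and $(f',\Gamma')$; we may assume that all parts are finite unions of arcs. Let $o$ be an outer function of modulus $1$ on the upper half circle and $\eps$ on the lower one, and put
\[
g(\zeta)=f(\zeta^No(\zeta))+f'(\zeta^No(-\zeta))-\ffi.
\]
On the upper half circle $g=f(\zeta^No)+O(\eps)$. There we give $\zeta$ the label that $\zeta^No(\zeta)$ has in $\Gamma$. On the lower half circle we use $f'$ and $\Gamma'$ in the same way. By the Riemann--Lebesgue lemma the arguments of $f$ and $f'$ become equidistributed on the respective halves as $N\to\infty$. Letting then $\eps\to0$ proves midpoint convexity.

The minimax theorem now gives $s\in S$ with $\min_v(d(v)+v\cdot s)>\log U'$. This minimum is the value at $\ffi$ of
\[
D(\psi)=\inf_{f(0)=\psi}\int\phi\circ f,\qquad\phi=\min_i(\log\|\cdot\|_i+s_i).
\]
Poletsky's theorem \cite{Po} states that this envelope of an upper semicontinuous function on $\bC^N$ is plurisubharmonic. Since $D\le\phi$ and $D(\ffi/U')>0$, the point $\ffi/U'$ lies outside the plurisubharmonic hull of the compact circled set $\{\phi\le0\}$. That hull is the polynomial hull \cite[Theorem 4.3.4]{Ho}. By Cauchy's estimates, a homogeneous component of a high power of a separating polynomial still separates. After scaling we have $p\in\Sym^nW$ with $|\ffi(p)|>U'^{\,n}$ whose maximum on the $i$th dual unit ball is less than $e^{ns_i}$.

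The characters of the Banach algebra $\bigoplus_{\ell^1}(\Sym^nW,\pi_i)$ are the evaluations on that ball. By the spectral radius formula, a high power of $p$ has the required properties.
\end{proof}

The next lemma allows us to use Lemma \ref{L-pol} in infinite dimensions. Its point is the uniformity in $\Gamma$.

\begin{lemma}\label{L-sz}
Let $K_i$ $(i\in I)$ be finitely many positive invertible elements of $M$, and put $K(\zeta)=K_i$ on $\Gamma_i$. There are positive elements $G_\Gamma=G_\Gamma(K)$ and holomorphic functions $f_n,y_n$, with $f_n(0)=1$, such that:

{\rm(1)} For fixed $n$, the $f_n,y_n$ take values in a finite-dimensional subspace of $M$ independent of $\Gamma$, and are bounded in each $H^p$, $p<\infty$, uniformly in $\Gamma$.

{\rm(2)} The elements $\int f_n^*Kf_n$, $y_n(0)$ and $\int y_nK^{-1}y_n^*$ converge in norm to $G_\Gamma$, uniformly in $\Gamma$.

{\rm(3)} The $G_\Gamma$ lie in a norm-compact set of invertible elements.
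\end{lemma}

\begin{proof}
After scaling, $\|1-K_i\|\le r<1$. Let $P$ be the projection onto strictly positive Fourier modes. The map $Tf=P((1-K)f)$ has norm at most $r$ for the Hilbert module norm $\|\int f^*f\|^{1/2}$. Put
\[
f_n=\sum_{l<n}T^l1,\qquad y_n=\bigl((1-P)(Kf_n)\bigr)^*.
\]
These are combinations of words of length at most $n$ in the $K_i$. Their coefficients arise from indicator functions by products and Riesz projections, which proves (1).

In the completed module $f_n\to f$ uniformly in $\Gamma$, and $f=1+Tf$. Hence $P(Kf)=0$, $y_n^*\to Kf$, and $G_\Gamma:=\int f^*Kf=\int Kf$. This proves (2). Finally $G_\Gamma\ge1-r$, and (1), (2) show total boundedness.
\end{proof}

The element $G_\Gamma$ is the prediction error operator, or \emph{Szeg\H{o} mean}, of $K$. For commuting $K_i$ it equals $\prod K_i^{|\Gamma_i|}$.

\section{Positive exponents}

\begin{thm}\label{T-P}
In case {\rm(P)}, every faithful comparable $\brho$ satisfies
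\[
Q_w^\infty(\brho)=\Lambda_w(\brho)=\inf_{|\Gamma|=w}\rho_1(G_\Gamma(K)).
\]
\end{thm}

\begin{proof}
Call the infimum $g$; it is positive. On $H=L^2(M)$ put $\|x\|_i=\|K_i^{1/2}x\|_2$ and $\xi=h^{1/2}$, so that $\|\xi a\|_i^2=\rho_i(aa^*)$. Approximate $f_n\xi$ in $L^2(\bT;H)$ by polynomials with constant term $\xi$ and coefficients in $\xi M$. Jensen's inequality gives $\Lambda_w\le g$.

The linear forms $Y(\zeta)=\<\xi,y_n(\zeta)\,\cdot\,\>$ lie in a finite-dimensional subspace of $H^*$ independent of $\Gamma$. Their squared dual norms are $\rho_1(y_nK_i^{-1}y_n^*)$. By Lemma \ref{L-sz}, for any $U<g^{1/2}$ we can apply Lemma \ref{L-pol} with $S=w^\perp$ and with $\ffi$ the evaluation at $\xi$. Thus for $U'<g^{1/2}$ there are $N$, $s\perp w$ and $p\in H^{\otimes N}$ with
\[
|\<p,\xi^{\otimes N}\>|>U'^{\,N},\qquad\<p,(K_i^{-1})^{\otimes N}p\>\le e^{2Ns_i}.
\]
Put $E=(\sum_ie^{-2Ns_i}(K_i^{-1})^{\otimes N})^{-1}$, and let $\sigma$ have density $\xi^{\otimes N}E\xi^{\otimes N}$. Then $e^{-2Ns_i}\sigma\le\rho_i^{\otimes N}$. Since $\<p,E^{-1}p\>\le k$, the Schwarz inequality gives $\sigma(1)\ge U'^{\,2N}/k$. By \eqref{sub}, $Q_w(\brho^{\otimes N})\ge\sigma(1)$. Tensor powers of $p$ make $N$ arbitrarily large, so $Q_w^\infty\ge g$. Lemma \ref{L-conv} completes the proof.
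\end{proof}

\begin{example}\label{E}
We construct three normal functionals on $B(\ell^2)$ with $Q_w^\infty=0$ and $\Lambda_w\ge1$ for every $w$ of type (P). Thus the limit in Theorem \ref{T-main} cannot be omitted.

Let $V$ be a finite-dimensional space with three Hilbert norms. Call $x\in V$ \emph{separated} if a homogeneous polynomial $p$ has $|p(x)|>1$ and $|p|\le1$ on the three unit balls. Given $y\in V$ and $\eps>0$, we extend the norms to $V\oplus\bC^2$ so that $x$ stays separated and $y=y_1+y_2+y_3$ with $\|y_i\|_i=\eps$. Choose pairwise independent $d_1,d_2,d_3\in\bC^2$ with sum zero, and put $d_4=d_1$,
\[
y_i=y/3+d_i,\qquad\|v+ay_i+bd_{i+1}\|_i^2=\|v\|_i^2+\eps^2|a|^2+L^2|b|^2.
\]
Let $P=p^N$ and let $\partial$ be differentiation along $y/3$. There is a polynomial $R$ with $(P+a\,\partial P)(v-ay/3)=P(v)+a^2R(v,a)$. Take quadratic forms $e_i$ and linear forms $l_i$ on $\bC^2$ with $e_i(d_j)=\delta_{ij}$ and $l_i(d_i)=1$. Then
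\[
P'(v+d)=P(v)+\sum_ie_i(d)R(v,l_i(d))
\]
is homogeneous and $P'(v+ay_i)=P(v)+a\,\partial P(v)$. As $L\to\infty$, its maximum on each unit ball tends to at most $1+CN/\eps$, while $|P'(x)|=|p(x)|^N$. So $x$ is separated if first $N$ and then $L$ are large.

Start with $V=\bC$, three copies of the modulus, and $x=2$. Iterate so that every vector of a basis of the union is split with arbitrarily small $\eps$. Let $H$ be the completion for $\sum_i\|\cdot\|_i^2$, and write $\|v\|_i^2=\<v,A_iv\>$. No nonzero linear form is bounded for all three seminorms. On the other hand, $\|f\|_\Gamma\ge1$ for every $H$-valued polynomial with $f(0)=x$. This holds at each finite stage by subharmonicity, and passes to $H$ by Fatou's lemma.

Choose a Hilbert--Schmidt operator $X$ with dense range and a unit vector $e$ with $Xe=x$. Let $\rho_i$ have density $X^*A_iX$. Then $\rho_i(ff^*)\ge\|Xfe\|_i^2$, so $\Lambda_w\ge1$. If $Q_w(\brho^{\otimes n})>0$, some reverse test gives a nonzero common minorant $\Psi_*(\min_ip_i)$ of the $\rho_i^{\otimes n}$. Restriction and scaling give one of the $\rho_i$. Hence some $\psi\ne0$ satisfies $|\<\psi,v\>|\le\|Xv\|_i$ for all $v,i$. Then $Xv\mapsto\<\psi,v\>$ is a nonzero form bounded for all three seminorms, a contradiction.
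\end{example}

\section{Finite von Neumann algebra case}

From now on we are in case (N). Let $q(\rho_1;K)$ be the infimum of
\[
\sum_x\rho_1(E_x)\prod_{i\ge2}r_{ix}^{-\beta_i}
\]
over finite families $E_x\in M_+$ and $r_{ix}>0$ with $\sum_xE_x=1$ and $\sum_xr_{ix}E_x\le K_i$ for $i\ge2$. It is submultiplicative; put $q^\infty(\rho_1;K)=\lim_nq(\rho_1^{\otimes n};K^{\otimes n})^{1/n}$. Using the densities $h^{1/2}E_xh^{1/2}$ and $r_{1x}=1$ in \eqref{sub} gives
\begin{equation}\label{Qq}
Q_w^\infty(\brho)\le q^\infty(\rho_1;K).
\end{equation}
The difficulty compared with Section 4 is that the $E_x$ must add up to $1$ exactly.

\begin{thm}\label{T-fin}
Let $\tau$ be a faithful normal finite trace on $M$, and let $\rho_i=\tau(h_i\,\cdot)$ with $h_i\in M$ positive and invertible. Put $h_0=1$ and $G_\Gamma=G_\Gamma(h_0,\dots,h_k)$. Then
\begin{equation}\label{closed}
Q_w^\infty(\brho)=q^\infty(\rho_1;K)=\Lambda_w(\brho)
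=\sup\tau\bigl(|G_\Gamma^{-1/2}h_1G_{\Gamma'}^{-1/2}|^{2z}\bigr),
\end{equation}
the supremum being over admissible $(z,\Gamma,\Gamma')$.
\end{thm}

Call the supremum $\Lambda'$. By Lemma \ref{L-conv} and \eqref{Qq} it suffices to prove $q^\infty\le\Lambda'\le\Lambda_w$. We put $I=\{0,\dots,k\}$.

\subsection{Factorization in a fixed finite-dimensional space}

Call a family of functions \emph{tame} if its members have the form $\Phi_b(v(\zeta))$ as follows. The function $v$ is $\bC^r$-valued and ranges over a set bounded in every $H^p$, $p<\infty$. The parameter $b$ ranges over a compact space. The map $\Phi_b:\bC^r\to M$ is entire, jointly continuous in $(b,v)$, and satisfies $\|\Phi_b(v)\|\le e^{C(1+|v|)}$. Tameness is preserved by products and by $Y(\zeta)\mapsto Y(\bar\zeta)^*$.

For a tame family and $\delta>0$ there is a finite-dimensional $W\subset M$ such that each member $Y$ has a $W$-valued $Y'\in H^2$ with
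\begin{equation}\label{tame}
\int\log(1+\|Y-Y'\|)\le\delta.
\end{equation}
Indeed, the Taylor polynomials of $\Phi_b$ converge on bounded sets, uniformly in $b$. By Cauchy's estimates they obey a common bound $e^{C'(1+|v|)}$, and $|v|$ is uniformly integrable. So we may truncate at a fixed degree. The remaining coefficients lie in a compact set, which we approximate by a finite-dimensional space.

\begin{lemma}\label{L-fac}
Given $\delta>0$, there are for each $\Gamma$ bounded holomorphic functions $\Xi,\Theta$, with boundary values in norm, such that
\[
\Xi^*h_i\Xi\le1,\qquad\Theta^*\Theta\le h_i\qquad\text{a.e.\ on }\Gamma_i,
\]
and $\Xi(0),\Theta(0)$ are within $\delta$ of $G_\Gamma^{-1/2},G_\Gamma^{1/2}$. The functions $\Theta$ form a tame family.
\end{lemma}

\begin{proof}
Apply Lemma \ref{L-sz} to the function $K=h_i$ on $\Gamma_i$, and put $y=G_\Gamma^{-1/2}y_n$. Let $D$ be the Herglotz integral with $D+D^*=1+yK^{-1}y^*$ on $\bT$ and $D(0)$ self-adjoint. Then $\Re D\ge1/2$ in the disc, and $D(0)\to1$ uniformly as $n\to\infty$. On $\bT$ we have $DD^*\ge D+D^*-1=yK^{-1}y^*$ and $\|e^{-nD}\|\le e^{-n/2}$. Therefore
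\[
\Theta=(1+e^{-n/2})^{-1}(1-e^{-nD})D^{-1}y
\]
satisfies $\|\Theta K^{-1/2}\|\le1$, and $\Theta(0)\to G_\Gamma^{1/2}$ uniformly. The function $(1-e^{-nt})/t$ is entire of exponential type. So for fixed $n$ the family is tame, with parameter $G_\Gamma$, by Lemma \ref{L-sz} and the $L^p$-boundedness of harmonic conjugation. For $\Xi$, put $f=f_nG_\Gamma^{-1/2}$, take $D+D^*=1+f^*Kf$, and multiply $f$ on the right by the same function of $D$.
\end{proof}

Fix admissible $(z,\Gamma,\Gamma')$, and mark objects belonging to $\Gamma'$ by a prime. Let
\[
X=G_\Gamma^{-1/2}h_1G_{\Gamma'}^{-1/2}=V|X|
\]
be the polar decomposition. Let $\psi$ be holomorphic with $\Re\psi=1_{\Gamma_0}$ on $\bT$ and $\psi(0)=|\Gamma_0|$. Consider
\[
f=\Xi V|X|^{z(1-\psi)},\qquad g=\Xi'|X|^{z(1-\psi')}.
\]
These may be used in \eqref{two}, by taking Fej\'er means. With $t=\tau(|X|^{2z})$ we have $\|f\|_0\le1$ on $\Gamma_0$ and $\|f\|_i^2\le t$ on $\Gamma_i$ for $i\ge1$, and likewise for $g$. Moreover $\rho_1(f(0)g(0)^*)\to t$ as $\delta\to0$. Hence $t\le\Lambda_w^{1/2z}t^{1-1/2z}$, which proves $\Lambda'\le\Lambda_w$.

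We now scale $\tau$ so that $\Lambda'=1$, and must prove $q^\infty\le1$. Choose $\lambda\ge1$ with $h_i\ge\lambda^{-1}h_1$ for all $i\in I$. Jensen's inequality and subharmonicity, applied to $\omega(f_n^*h_1f_n)$ for states $\omega$, give $G_\Gamma\ge\lambda^{-(1-|\Gamma_1|)}h_1$. Consequently
\begin{equation}\label{Xb}
\|X\|^{2z}\le\lambda^\alpha.
\end{equation}

Fix $\eps\in(0,1)$. Put $\cK_i=\{K_i\}$ for $i\ge1$, where $K_i=h_1^{-1/2}h_ih_1^{-1/2}$, and
\[
\cK_0=\bigl\{E+\eps/\rho_1(1):0\le E\le\lambda^\alpha\|h_1^{-1}\|,\ \rho_1(E)\le1\bigr\}.
\]
These are convex sets, bounded above and away from zero, and $\rho_1\le e^\eps$ on $\cK_0$. Define
\[
\|Y\|_{ij}=\inf\Bigl\{r>0:\begin{pmatrix}rE&Y\\Y^*&rE'\end{pmatrix}\ge0\text{ for some }E\in\cK_i,\ E'\in\cK_j\Bigr\}.
\]
These are norms on $M$, equivalent to the operator norm.

\begin{lemma}\label{L-cert}
For $\delta>0$ there is a finite-dimensional $W\subset M$ such that every admissible $(z,\Gamma,\Gamma')$, including $z=\infty$, has a $W$-valued $Y\in H^2$ with
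\[
Y(0)=1,\qquad\sum_{i,j}\int_{\Gamma_i\cap\Gamma_j'}\log^+\|Y\|_{ij}\le\delta.
\]
\end{lemma}

\begin{proof}
For $z$ beyond some $z_0$ take $Y=1$, since $\Gamma_1\cap\Gamma_1'$ has measure at least $1-\alpha/z$. For $z\le z_0$, form $X,\psi,\Theta$ from the complex conjugate of the partition $\Gamma$, and put
\[
Z=|X|^{z\psi}V^*\Theta h_1^{-1/2},\qquad Z'=|X|^{z\psi'}\Theta'h_1^{-1/2},\qquad Y_0(\zeta)=Z(\bar\zeta)^*Z'(\zeta).
\]
On the $i$th part of its partition, $Z^*Z$ is dominated by an element of $\cK_i$, and the same holds for $Z'$. For $i=0$ this uses $\|\Theta\|\le1$, $\tau(|X|^{2z})\le1$ and \eqref{Xb}. So $\|Y_0\|_{ij}\le1$ on $\Gamma_i\cap\Gamma_j'$.

Since $z\psi(0)+z\psi'(0)=1$, Lemma \ref{L-fac} lets us make $Y_0(0)$ uniformly close to $1$. The $Y_0$ form a tame family with parameter $(z,G_{\bar\Gamma},G_{\Gamma'})$. Approximate $Y_0$ by $Y'$ as in \eqref{tame}. Subharmonicity of $\log(1+\|Y_0-Y'\|)$ shows that $Y'(0)$ is close to $1$. Then $Y=Y'-Y'(0)+1$ works if the approximations are good enough.
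\end{proof}

\subsection{Positive elements of small cost}

Let $\cA_n$ be the permutation invariant part of the $n$th algebraic tensor power of $M$. The symmetrized tensor product makes $\bigoplus\cA_n$ a commutative algebra in which products of positive elements are positive. Write $u$ for $1\in\cA_1$, so that $u^n$ is the identity operator. For $\ffi\in M^*$ and $G\in\cA_n$ write $\ffi(G)=\ffi^{\otimes n}(G)$; this is multiplicative.

Put $\gamma_0=1/\alpha$ and $\gamma_i=\beta_i/\alpha$ for $i\ge2$, so that $\sum_{i\ne1}\gamma_i=1$. For positive $G\in\cA_n$, let $t_0(G)=\rho_1(G)$, and for $i\ge2$ let $t_i(G)$ be the least $t$ with $G\le tK_i^{\otimes n}$. Define
\[
\kappa(G)=\inf\Bigl\{\sum_x\prod_{i\ne1}t_i(G_x)^{\gamma_i}:G=\sum_xG_x,\ 0\le G_x\in\cA_n\Bigr\},
\]
with finite sums. Then $\kappa$ is positively homogeneous, subadditive and submultiplicative. There is $C_0\ge1$, independent of $\eps$, with $\kappa(G)\le C_0^n$ whenever $0\le G\le u^n$. Moreover,
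\begin{equation}\label{qk}
q(\rho_1^{\otimes n};K^{\otimes n})\le\kappa(u^n)^\alpha.
\end{equation}
Indeed, given $u^n=\sum G_x$ with $G_x\ne0$, put $c_x=\prod t_i(G_x)^{\gamma_i}$, $c=\sum c_x$ and $r_{ix}=c_x/(c\,t_i(G_x))$. This family is feasible and has cost $\sum c_x^\alpha(c_x/c)^{1-\alpha}=c^\alpha$.

Let $S_0=\{s\in\bR^I:s_1=0,\ \sum_{i\ne1}\gamma_is_i=0\}$, and let $\cK_i^n$ be the convex hull of the products of $n$ elements of $\cK_i$. Call $G\in\cA_n$ \emph{cheap} if
\[
0\le G\le e^{2ns_i}E_i\quad(i\in I)\qquad\text{for some }s\in S_0,\ E_i\in\cK_i^n.
\]
Products of cheap elements are cheap. A cheap element satisfies $G\le u^n$ and $\kappa(G)\le e^{\eps n}$.

\begin{lemma}\label{L-gen}
For $\delta>0$ there are cheap $g_1,\dots,g_r$ of a common degree $n$ such that
\[
\max_l|\ffi(g_l)|\ge e^{-\delta n}|\ffi(1)|^n\qquad\text{for all }\ffi\in M^*.
\]
\end{lemma}

\begin{proof}
Take $W$ from Lemma \ref{L-cert} for $\delta/3$. Apply Lemma \ref{L-pol} with index set $I\times I$ and $S=\{(s_i+s_j):s\in S_0\}$. A partition is orthogonal to $S$ exactly when its two marginal partitions are admissible for some $z\le\infty$. So for $\ffi\in W^*$ with $\ffi(1)\ne0$ we obtain $p\in\Sym^nW$ and $s\in S_0$ with
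\[
\pi_{ij}(p)\le e^{n(s_i+s_j)},\qquad|\ffi(p)|>e^{-\delta n/2}|\ffi(1)|^n.
\]
If $\ffi\ne0$ and $\ffi(1)=0$, a small element of $W$ serves, with $s=0$. By compactness of the unit sphere of $W^*$, finitely many $p$ suffice. Taking powers, we give them a common, arbitrarily large degree $n$.

Fix one such $p$. Tensoring and averaging positive block matrices gives, for each $(i,j)$, elements $E\in\cK_i^n$ and $E'\in\cK_j^n$ with $\|E^{-1/2}pE'^{-1/2}\|\le2e^{n(s_i+s_j)}$. Here and in the definition of $\Pi$ below, products and inverses are those of operators. Let $E_0$ be the average of the $2(k+1)$ elements of $\cK_0^n$ that occur, let $E_i=K_i^{\otimes n}$ for $i\ge1$, and put
\[
\Pi=\Bigl(\sum_ie^{-2ns_i}E_i^{-1}\Bigr)^{-1}.
\]
Then $\|\Pi^{-1/2}p\Pi^{-1/2}\|\le C$ with $C$ depending only on $k$. Since $\Pi$ is invertible and lies in the norm closure of $\cA_n$, there is $\Pi'\in\cA_n$ with $\Pi/2\le\Pi'\le\Pi$. The four elements
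\[
g_\theta=\tfrac12\Pi'+\tfrac1{4C}\Re(\theta p),\qquad\theta^4=1,
\]
lie between $0$ and $\Pi$, so they are cheap. As $\sum\bar\theta g_\theta=p/2C$, one of them has $|\ffi(g_\theta)|\ge|\ffi(p)|/8C$. This suffices for large $n$.
\end{proof}

\begin{lemma}\label{L-almost}
There are $b>0$ and, for all large multiples $n$ of some integer, elements $L_n\in\cA_n$ with
\[
0\le L_n\le u^n,\qquad\kappa(L_n)\le e^{9\eps n},\qquad|\ffi(u^n-L_n)|\le e^{-bn}\quad(\|\ffi\|\le1).
\]
The $L_n$ lie in a finitely generated subalgebra.
\end{lemma}

\begin{proof}
We first show that every state $\omega\in M^*$ has tests $T\in\cA_n$ of arbitrarily large degree with
\begin{equation}\label{test}
0\le T\le u^n,\qquad\kappa(T)\le e^{6\eps n},\qquad\omega(T)\to1.
\end{equation}
Work in the cyclic representation of $\omega$, with cyclic vector $\Omega$. Put $U_\zeta=\zeta+(1-\zeta)|\Omega\>\<\Omega|$, which is unitary for $\zeta\in\bT$. On a short arc $\Sigma$ about $1$ we have $U_\zeta EU_\zeta^*\le e^\eps E$ for all $E\in\bigcup\cK_i$. Hence $\|E^{-1/2}U_\zeta^{\otimes n}E^{1/2}\|^2\le e^{\eps n}$ for $E\in\cK_i^n$ and $\zeta\in\Sigma$.

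Let $\delta=\eps|\Sigma|$. Lemma \ref{L-gen} and taking powers give cheap $G$ of arbitrarily large degree $n$ with $\omega(G)\ge e^{-\delta n}$. Let $s,E_i$ be the associated data. The vector $x=G\Omega^{\otimes n}/\omega(G)$ satisfies
\[
U_0^{\otimes n}x=\Omega^{\otimes n},\qquad\<x,E_i^{-1}x\>\le e^{n(2s_i+\delta)}\quad(i\in I).
\]
As in Carleman's formula, take the outer function $\chi$ with $\chi(0)=1$, of modulus $e^{\eps-\delta}$ on $\Sigma$ and $e^{-\delta}$ elsewhere. Put $x'=\int_\Sigma\chi^nU_\zeta^{\otimes n}x$. The integral over all of $\bT$ is $\Omega^{\otimes n}$, so
\[
\|x'-\Omega^{\otimes n}\|\le e^{-\delta n/2},\qquad\<x',E_i^{-1}x'\>\le e^{n(2s_i+4\eps)}.
\]
For $T=(1+\sum_{i\ne1}e^{-n(2s_i+5\eps)}E_i^{-1})^{-1}$ it follows that
\[
\omega(T)\ge2\Re\<\Omega^{\otimes n},x'\>-\<x',T^{-1}x'\>\to1.
\]
Approximating $T$ from below by positive elements of $\cA_n$ gives \eqref{test}.

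Choose a rational $a\in(0,1/4)$ with $C_0^{4a}\le e^\eps$. By weak* compactness there are such tests $T_1,\dots,T_J$, of degrees $n_j\ge1/\eps$, with $\max_j\omega(T_j)>1-a$ for every state $\omega$. Divide $an$ tensor factors equally among the $J$ tests, measure $\{T_j,u^{n_j}-T_j\}$ repeatedly on the $j$th share, and select an index with the highest success frequency. After symmetrization this defines positive $B_j$ with $\sum B_j=u^{an}$, which are polynomials in $u$ and the $T_j$. With $N_j=(1-a)n/n_j$ put
\[
L_n=\sum_jB_j\sum_{l\le3aN_j}\binom{N_j}lT_j^{N_j-l}(u^{n_j}-T_j)^l.
\]
Then $0\le L_n\le u^n$ and $\kappa(L_n)\le JC_0^{4an}2^{\eps n}e^{6\eps n}\le e^{9\eps n}$ for large $n$.

By Hoeffding's inequality, in the state $\omega^{\otimes n}$ the selected index has $\omega(T_j)\ge1-2a$, and at most $3aN_j$ of the later trials fail, except with probability $e^{-bn}$. Here $b>0$ is independent of $\omega$. This is the last assertion for states. Any $\ffi$ with $\|\ffi\|=1$ is a matrix coefficient of two unit vectors, so the Schwarz inequality gives the general case.
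\end{proof}

\subsection{An exact decomposition of the identity}

The remainder $u^n-L_n$ is small but may have a large cost. We first make it small relative to the other terms at every complex $\ffi$, and then absorb it. Fix a rational $t\in(0,1)$ with $C_0^t\le e^\eps$, and define $\theta>0$ by $(2\theta)^t=1/2$.

\begin{lemma}\label{L-block}
There is a finite-dimensional self-adjoint $W\subset M$ containing $1$ with the following property. For arbitrarily large $d$ there are positive $H_j,R\in\Sym^dW$ such that the $H_j$ span $\Sym^dW$ and
\[
u^d=\sum_jH_j+R,\qquad\sum_j\kappa(H_j)\le e^{11\eps d},\qquad|\ffi(R)|\le\theta\sum_j|\ffi(H_j)|\quad(\ffi\in W^*).
\]
\end{lemma}

\begin{proof}
Take $L=L_n$ and $b$ from Lemma \ref{L-almost}, and put $\nu=bt/8$. Take $g_1,\dots,g_r$, of degree $n_1$, from Lemma \ref{L-gen} with $\delta=\nu$. Let $W$ be a finite-dimensional self-adjoint space containing $1$ and the tensor factors of all these elements. For large, sufficiently divisible $n$ put $m=tn$, $d=n+m$, $\sigma=re^{-\nu n}\le1/2$, and
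\[
G_l=e^{-\nu n}g_l^{n/n_1},\qquad D=u^n-(1-\sigma)L-\sum_lG_l.
\]
Then $D=(1-\sigma)(u^n-L)+(\sigma u^n-\sum G_l)\ge0$.

Let $\ffi\in W^*$ have norm $1$, and extend it to $M$ by Hahn--Banach. Put $a=|\ffi(1)|$ and $Z=(1-\sigma)|\ffi(L)|+\sum|\ffi(G_l)|$. We have
\[
|\ffi(D)|\le e^{-bn}+\sigma,\qquad|\ffi(D)|\le a^n+Z,\qquad Z\ge e^{-2\nu n}a^n.
\]
If $a\ge e^{-b/2}$ and $n$ is large, then also $Z\ge a^n/4$. Consequently
\[
a^m|\ffi(D)|\le\begin{cases}
4(r+1)e^{-\nu n/2}Z,&a\ge e^{-\nu/2},\\
5e^{-\nu m/2}Z,&e^{-b/2}\le a\le e^{-\nu/2},\\
2e^{-2\nu n}Z,&a\le e^{-b/2}.
\end{cases}
\]
Thus $R=u^mD$ satisfies $|\ffi(R)|\le Ce^{-\nu m/2}Z$, with $C$ independent of $n$ and $\ffi$.

Choose contractions $x_1,\dots,x_J\in W$ with $\max_l|\ffi(x_l)|\ge e^{-\nu/4}$ on the unit sphere of $W^*$. The $4J$ positive elements $P=(u^m+\Re(\zeta x_l^m))/4J$, where $\zeta^4=1$, add up to $u^m$ and satisfy $\sum_P|\ffi(P)|\ge e^{-\nu m/4}/2J$. Let the $H_j$ be the products of these elements with $(1-\sigma)L$ and with the $G_l$. Then $u^d=\sum H_j+R$, and
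\[
|\ffi(R)|\le2JCe^{-\nu m/4}\sum_j|\ffi(H_j)|,\qquad
\sum_j\kappa(H_j)\le4JC_0^m(e^{9\eps n}+re^{\eps n}).
\]
For large $n$ these give the required bounds with room to spare.

Finally, $W$ has a positive spanning family with sum $1$. Expanding its $d$th power gives a positive spanning family of $\Sym^dW$ with sum $u^d$. Multiply the $H_j$ and $R$ by $1-\delta$, and adjoin $\delta$ times this family to the $H_j$, with $\delta>0$ small.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T-fin}]
The monomials $H^\mu$ with $|\mu|=N$ span $\Sym^{dN}W$. On this space define
\[
\|Y\|_*=\min\Bigl\{\max_\mu|c_\mu|:Y=\sum_{|\mu|=N}c_\mu\binom N\mu H^\mu\Bigr\}.
\]
Vandermonde's identity makes these norms submultiplicative, so their $\ell^1$-sum over $N\ge0$ is a commutative Banach algebra. Every character of $\bigoplus_N\Sym^{dN}W$, the coordinate ring of a Veronese cone, is evaluation at some $\ffi\in W^*$. If it is contractive, then $\sum|\ffi(H_j)|\le1$, and so $|\ffi(R)|\le\theta$. The spectral radius formula gives $\|R^l\|_*\le(2\theta)^l$ for large $l$.

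Put $S=\sum H_j$, so that $\|S\|_*\le1$, and write
\[
u^{dN}=\Bigl[S^N+\sum_{l>tN}\binom NlR^lS^{N-l}\Bigr]+\sum_{1\le l\le tN}\binom NlR^lS^{N-l}.
\]
For large $N$ the sum inside the brackets has norm at most $2^N(2\theta)^{tN}=1$. Its coefficients may be taken real, since it and all $H^\mu$ are self-adjoint. Hence the bracket equals $\sum c_\mu\binom N\mu H^\mu$ with $0\le c_\mu\le2$. The terms outside the bracket are positive, and $\kappa(R)\le C_0^d$. Therefore
\[
\kappa(u^{dN})\le\bigl(2+2^NC_0^{tdN}\bigr)e^{11\eps dN}.
\]
Taking $d\ge1/\eps$ and using \eqref{qk}, we get $q^\infty\le e^{13\alpha\eps}$. Since $\eps$ was arbitrary, $q^\infty\le1$.
\end{proof}

\section{General von Neumann algebra case}

Let $\brho$ be faithful and comparable. We use Haagerup's reduction theorem in the following form \cite[Theorem 2.1 and its proof]{HJX}. Let $\cR$ be the crossed product of $M$ by the modular group of $\rho_1$ restricted to the dyadic rationals. Let $\Phi:\cR\to M$ be the canonical conditional expectation, and put $\hat\rho_i=\rho_i\circ\Phi$. At dyadic times the modular group of $\hat\rho_1$ is implemented by unitaries in its centralizer. There are increasing finite subalgebras $\cR_j$ generating $\cR$, with $\hat\rho_1$-preserving normal conditional expectations $\Phi_j$. On $\cR_j$, the functional $\hat\rho_1$ has a bounded invertible density with respect to a faithful normal finite trace.

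Now let $K_i\in\cR$ be the operators associated with $\hat\brho$. Those associated with $\hat\brho|_{\cR_j}$ are $K_i^{(j)}=\Phi_j(K_i)$, and they converge strongly to $K_i$. Theorem \ref{T-fin} and Lemma \ref{L-conv}\,(3) give
\begin{equation}\label{red}
q^\infty(\hat\rho_1;K^{(j)})\le\Lambda_w(\hat\brho|_{\cR_j})\le\Lambda_w(\brho).
\end{equation}
It remains to interchange the limit in $j$ with the regularization.

\begin{lemma}\label{L-lsc}
$q^\infty(\hat\rho_1;K)\le\liminf_jq^\infty(\hat\rho_1;K^{(j)})$.
\end{lemma}

\begin{proof}
Fix a positive integer $T$ and put $\mu=e^{2\pi/T}$. Write the unitary implementing time $T$ as $e^{ia}$ with $0\le a\le2\pi$ in the centralizer. Then $\omega=\hat\rho_1(e^{-a/T}\cdot)$ satisfies $\mu^{-1}\hat\rho_1\le\omega\le\hat\rho_1$, and its modular group has period $T$.

For self-adjoint $Y\in\cR$ let $Y_l$ be its Fourier components, so that $\sigma_t^\omega(Y_l)=\mu^{ilt}Y_l$ and $Y_{-l}=Y_l^*$. The KMS condition gives $\mu^l\omega(Y_l^*Y_l)=\omega(Y_{-l}^*Y_{-l})$. Thus $B=\sum_{l\ge0}\mu^lY_l^*Y_l$ is affiliated with the finite algebra $\cR_\omega$, the centralizer of $\omega$, and $\omega(B)\le\omega(Y^2)$. The projection $e=1_{[0,\delta^2]}(B)\in\cR_\omega$ has $\|Y_le\|\le\delta\mu^{-l/2}$ for $l\ge0$. Summing the Fourier series, we obtain
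\begin{equation}\label{egorov}
\|eYe\|\le\frac{2\delta}{1-\mu^{-1/2}},\qquad\omega(1-e)\le\delta^{-2}\omega(Y^2).
\end{equation}

Let $\cI$ be the $C^*$-algebra of bounded sequences in $\cR$ that tend to zero strongly*, and let $\cI_0$ consist of those with entries in $\cR_\omega$. Apply \eqref{egorov} to the entries of a positive $Y\in\cI$. This gives projections $p\in\cI_0$ with $\|Y^{1/2}(1-p)\|$ arbitrarily small. Hence an approximate unit of $\cI_0$ is one for $\cI$.

Constant sequences are multipliers of $\cI$. By Arveson's theorem \cite[Theorem 1]{Ar}, the convex hull of an approximate unit of an ideal contains a quasicentral approximate unit. So there is a positive contraction $(v_j)\in\cI_0$ making
\[
\sup_j\|(K_i^{(j)}-K_i)(1-v_j)\|\quad\text{and}\quad\sup_j\|[v_j,K_i]\|
\]
as small as we wish, for all $i$. Then $d_j=(1-v_j)^{1/2}$ and $v_j^{1/2}$ also almost commute with the $K_i$, and $d_jK_i^{(j)}d_j+v_j^{1/2}K_iv_j^{1/2}$ is close to $K_i$ in norm. Choose $c>0$ with $K_i\ge c$. For any $\delta>0$ we can thus arrange
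\[
d_jK_i^{(j)}d_j+cv_j\le(1+\delta)K_i.
\]
Moreover $\hat\rho_1(v_j)\to0$, and $\hat\rho_1(d_j\cdot d_j)\le\mu\hat\rho_1$ because $d_j$ is a contraction in $\cR_\omega$.

Fix $j$. For each $J\subset\{1,\dots,n\}$ take a nearly optimal family $(E_x^J,r_{ix}^J)$ for $K^{(j)}$ on the tensor factors in $J$. The operators and weights
\[
d_j^{\otimes J}E_x^Jd_j^{\otimes J}\otimes v_j^{\otimes J^c},\qquad(1+\delta)^{-n}c^{|J^c|}r_{ix}^J,
\]
taken over all $J$ and $x$, form a feasible family for $K^{\otimes n}$. Summing its cost by the binomial theorem gives
\[
q^\infty(\hat\rho_1;K)\le(1+\delta)^{\alpha-1}\bigl(\mu\,q^\infty(\hat\rho_1;K^{(j)})+c^{1-\alpha}\hat\rho_1(v_j)\bigr).
\]
Let $j\to\infty$, then $\delta\to0$, then $T\to\infty$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T-main}]
Case (P) is Theorem \ref{T-P}. In case (N), restriction to $M$, \eqref{Qq}, Lemma \ref{L-lsc} and \eqref{red} give
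\[
Q_w^\infty(\brho)\le Q_w^\infty(\hat\brho)\le q^\infty(\hat\rho_1;K)\le\Lambda_w(\brho).
\]
The opposite inequality and the assertion for general $\brho$ follow from Lemma \ref{L-conv}.
\end{proof}

\section{Closing remarks and problems}

Theorem \ref{T-main} gives the optimal bound for all quantum extensions of the multivariate R\'enyi quantities. In case (N), suppose that $Q$ equals $\int p^w\,d\mu$ on abelian algebras, does not increase under unital completely positive normal maps, and is multiplicative on tensor powers. Reverse tests show that $Q\le Q_w^\infty=\Lambda_w$ on comparable tuples, and $Q_w^\infty$ itself has these three properties. If $Q$ is also norm lower semicontinuous, then $Q\le\Lambda_w$ everywhere. In case (P) all inequalities are reversed.

For $k=2$ and $\alpha\ge2$, take $z=\alpha-1$, $\Gamma_2'=\bT$ and $|\Gamma_0|=1/z$ in \eqref{closed}. The resulting term is $\tau((h_1^{\alpha/2z}h_2^{-1}h_1^{\alpha/2z})^z)$, which for matrices is the value found in \cite{Ru}. For two functionals and $0<\alpha\le2$, \eqref{hiai} makes regularization unnecessary. For three functionals it is needed even with positive exponents: in Example \ref{E}, Theorem \ref{T-dual} gives $Q_w(\brho+\eps\eta)\to0$, whereas $Q_w^\infty(\brho+\eps\eta)\ge1$.

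Two questions remain open here. We do not know whether the limit in $\eps$ can be omitted in case (N). Our proof also gives no rate for the convergence of $Q_w(\brho^{\otimes n})^{1/n}$.

\end{document}
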